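\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Traveling Waves of Spatially Periodic Nonlocal Monostable Equations from a Single Ratio Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
This paper concerns fronts of monostable equations with nonlocal dispersal in periodic habitats. Shen and Zhang proved that, when principal eigenfunctions exist, there is a traveling wave for every speed above the spreading speed, and that this wave is continuous, is determined by its tail, and is stable. We derive all these statements from one estimate on the ratio of two solutions, which follows in a few lines from the linear maximum principle. The estimate also gives an exponential rate of convergence for exponentially small perturbations of the tail.

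\section{Introduction}

The purpose of this paper is to give a short proof of the theorems of Shen and Zhang \cite{ShZh2} on traveling waves of
\begin{equation}
\label{main-eq}
u_t=\K u-u+uf(x,u),\quad x\in\RR^N,\qquad (\K u)(x)=\int_{\RR^N}k(y-x)u(y)\,dy.
\end{equation}

In this model, $u$ is the density of a population whose members disperse by jumps. The kernel $k$ is a $C^1$ probability density, positive for $\|y\|<\delta_0$ and zero for $\|y\|\ge\delta_0$. It need not be even. The growth rate $f(x,u)$ has period $p_i>0$ in $x_i$ for $i=1,\dots,N$, and ``periodic'' always refers to these periods. Let $X_p$ be the space of continuous periodic functions with the maximum norm, and put $a_0(x)=f(x,0)$. Monostability is expressed by two assumptions.

\medskip
\noindent{\bf (H1)} {\it $f$ is $C^1$ on $\RR^N\times[0,\infty)$, $f_u\le-\kappa$ there for some $\kappa>0$, and $f(\cdot,u)<0$ for large $u$.}

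\medskip
\noindent{\bf (H2)} {\it The spectral bound of $\K-I+a_0I$ on $X_p$ is positive.}
\medskip

The theory of monostable fronts goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovsky, and Piskunov \cite{KPP}. See, for example, \cite{HaRo} and its references for periodic reaction-diffusion equations. For \eqref{main-eq}, the positive periodic stationary solution $u^+$ and the spreading speed $c^*(\xi)$ in a direction $\xi$ were obtained in \cite{ShZh0}, \cite{ShZh1}. Traveling waves are harder to construct, because the equation has no smoothing effect.

In \cite{ShZh2}, two semicontinuous waves of speed $c>c^*(\xi)$ are built as monotone limits. Uniqueness and stability are then proved by the squeezing technique of \cite{ChGu}, and continuity is deduced from uniqueness. Existence was extended to time periodic habitats in \cite{RaShZh}. For even kernels, Coville, D\'avila, and Mart\'inez \cite{CoDaMa} constructed Lipschitz waves by elliptic regularization. Their result includes the speed $c^*(\xi)$, which is considered neither in \cite{ShZh2} nor here. The work closest to ours is that of Shen \cite{She}, on equations in $\RR$ with general time and space dependence. There the stability of a given uniformly continuous wave is proved by contradiction, using the decrease of Thompson's part metric \cite{Tho} in place of squeezing.

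Our proof rests on the following observation (Proposition \ref{ratio-prop}). Let two solutions $u$, $v$ have a bounded ratio, and let one of them be bounded below like a front. If initially $u\le qv$ up to an error that decays faster than the wave, then
$$
u\le (q+Ce^{-\omega t})\,v\quad\text{on all of }\RR^N.
$$
Applied to time translates of one solution, this shows that the solution is uniformly Cauchy in the moving frame. Its limit is the wave, which inherits continuity and both end states. Applied to the wave and another solution, the estimate gives uniqueness and stability. We need no squeezing, compactness, or regularization, and we do not use the stability of $u^+$ or any spreading property.

Several ingredients are borrowed. The exponential barriers in Section 3 are those of \cite{ShZh2}, the geometric mean used there comes from the proof of convexity of the principal eigenvalue in \cite{ShZh0}, \cite{CoDaMa}, and the profile variables of Section 4 are those of \cite{CoDaMa}. Comparing one solution with multiples of another is the idea of the part metric; in \cite{She} it is combined with exponential barriers, and it is also used to obtain strictly positive entire solutions as uniform limits. Making a weighted estimate ahead of a front and then a comparison behind it is a known route to stability; see, for example, \cite{HuMeWa}, \cite{MeOuZh}. What we add is the explicit ratio estimate, with its direct proof, and its use to construct the wave.

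The paper proceeds as follows. Section 2 contains the definitions and the three theorems. The ratio estimate is proved in Section 3. Sections 4, 5, and 6 treat existence, uniqueness and continuity, and stability, respectively.

\section{Notation, Definitions, and Statement of Results}

In this section we fix the setting and state the theorems.

Let $\tilde X$ be the Banach space of bounded measurable functions on $\RR^N$ with the norm $\|u\|=\sup|u|$. For $z\in\RR^N$, the shifted equation
\begin{equation}
\label{shifted-eq}
u_t=\K u-u+uf(x+z,u)
\end{equation}
is an ordinary differential equation in $\tilde X$. Its solution with initial value $u_0$ is denoted by $u(t,x;u_0,z)$.

Fix a unit vector $\xi$. For $m\ge0$, let $\lambda(m)$ be the spectral bound on $X_p$ of the operator
\begin{equation}
\label{eigen-op}
v\mapsto\int_{\RR^N}e^{-m(y-x)\cdot\xi}k(y-x)v(y)\,dy-v(x)+a_0(x)v(x).
\end{equation}
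The following facts supply the objects that appear in the theorems. They are the only results on \eqref{main-eq} that our proofs take from the literature.

\begin{proposition}[\cite{ShZh0}, \cite{ShZh1}]
Under (H1) and (H2), equation \eqref{main-eq} has exactly one nonnegative stationary solution $u^+\in X_p\setminus\{0\}$. Its spreading speed in the direction $\xi$ is $c^*(\xi)=\inf_{m>0}\lambda(m)/m$, and this infimum is attained at some $\mu^*>0$.
\end{proposition}

We make two more assumptions. The first is the part of hypothesis (H3) of \cite{ShZh2} that we use, and the second is a convention.

\medskip
\noindent{\bf (H3)} {\it For each $m\ge0$, $\lambda(m)$ is an eigenvalue of \eqref{eigen-op} with an eigenfunction $\phi_m\in X_p$, $\phi_m\ge0$, $\|\phi_m\|=1$.}

\medskip
\noindent{\bf (H4)} {\it $f$ is extended to $u<0$ by $f(x,u)=a_0(x)$.}
\medskip

By their equations, $u^+$ and $\phi_m$ have zero sets that are both open and closed. Hence they have positive minima.

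\begin{definition}[Traveling wave]
A bounded measurable function $\Phi:\RR^N\times\RR^N\to[0,\infty)$, with $\Phi(\cdot,z)\in\tilde X$ for all $z$, {\rm generates a traveling wave} of \eqref{main-eq} connecting $u^+$ and $0$, with direction $\xi$ and speed $c$, if
\begin{gather}
\label{def-eq1}
u(t,x;\Phi(\cdot,z),z)=\Phi(x-ct\xi,z+ct\xi)\quad\forall\, t\in\RR,\ x,z\in\RR^N,\\
\label{def-eq2}
\lim_{x\cdot\xi\to-\infty}\big(\Phi(x,z)-u^+(x+z)\big)=0,\quad \lim_{x\cdot\xi\to\infty}\Phi(x,z)=0\quad\text{uniformly in }z,\\
\label{def-eq3}
\Phi(x,z-x)\ \text{depends only on }(x\cdot\xi,z)\text{ and is periodic in }z.
\end{gather}
\end{definition}

Given $c>c^*(\xi)$, let $\mu\in(0,\mu^*)$ satisfy $\lambda(\mu)=c\mu$, and put $\phi=\phi_\mu$. Such a $\mu$ exists because $\lambda(0)>0$, $\lambda(\mu^*)<c\mu^*$, and $\lambda$ is continuous. (For large $C$, $\lambda(m)+C$ is the spectral radius of a positive operator, which changes by at most a factor $e^{|h|\delta_0}$ when $m$ changes by $h$.)

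\begin{theorem}[Existence]
\label{existence-thm}
Suppose that (H1)--(H4) hold and $c>c^*(\xi)$. There is a function $\Phi$ with the following properties, all limits being uniform in $z$.
\begin{itemize}
\item[(1)] $\Phi$ generates a traveling wave with direction $\xi$ and speed $c$, and
$$\lim_{x\cdot\xi\to\infty}\frac{\Phi(x,z)}{e^{-\mu x\cdot\xi}\phi(x+z)}=1.$$
\item[(2)] Put $U(t,x;z)=\Phi(x-ct\xi,z+ct\xi)$. Then $U_t$ has the sign of $c$ at every point; in particular, $U_t>0$ if $c>0$. Moreover,
$$
\lim_{x\cdot\xi-ct\to-\infty}U_t(t,x;z)=0,\qquad
\lim_{x\cdot\xi-ct\to\infty}\frac{U_t(t,x;z)}{e^{-\mu(x\cdot\xi-ct)}\phi(x+z)}=\mu c.
$$
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{ShZh2}, the conclusion $U_t>0$ is stated with $c>0$ tacitly understood. This is automatic for even kernels, for which $c^*(\xi)>0$ (see \cite{ShZh0}, \cite{CoDaMa}). For other kernels $c^*(\xi)$ can be negative: take $\int k(y)\,y\cdot\xi\,dy>0$ and $f=r-u$ with $r>0$ small, so that $\lambda(m)=\int e^{-my\cdot\xi}k(y)\,dy-1+r<0$ for some $m>0$. If $c=0$, then $U$ does not depend on $t$, and if $c<0$, the limit $\mu c$ is negative. So (2) asserts $U_t>0$ in every case in which it can hold.
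\end{remark}

\begin{theorem}[Uniqueness and continuity]
\label{uniqueness-thm}
In the setting of Theorem \ref{existence-thm}, the following hold.
\begin{itemize}
\item[(1)] If $\Phi_1$ generates a traveling wave with direction $\xi$ and speed $c$, and $\Phi_1(x,z)/\Phi(x,z)\to1$ as $x\cdot\xi\to\infty$ uniformly in $z$, then $\Phi_1\equiv\Phi$.
\item[(2)] $\Phi$ is continuous on $\RR^N\times\RR^N$.
\end{itemize}
\end{theorem}

\begin{theorem}[Stability]
\label{stability-thm}
In the setting of Theorem \ref{existence-thm}, let $u_0\in\tilde X$ be nonnegative, with $\lim_{x\cdot\xi\to\infty}u_0(x)/U(0,x;0)=1$ and $\liminf_{x\cdot\xi\to-\infty}u_0(x)>0$. Then
$$
\lim_{t\to\infty}\sup_{x\in\RR^N}\Big|\frac{u(t,x;u_0,0)}{U(t,x;0)}-1\Big|=0.
$$
If, in addition, $u_0(x)/U(0,x;0)=1+O(e^{-\beta x\cdot\xi})$ as $x\cdot\xi\to\infty$ for some $\beta>0$, the convergence is exponential in $t$.
\end{theorem}

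These are Theorems 2.1--2.3 of \cite{ShZh2}, except that $u_0$ need not be continuous and the rate of convergence has been added.

\section{Comparison Principle and the Ratio Estimate}

In this section we prove a maximum principle, introduce two exponential barriers, and derive the ratio estimate.

From now on (H1)--(H4) hold and $\xi$, $c$, $\mu$ are fixed. The shift $z$ is a parameter, and no constant depends on it. When dealing with \eqref{shifted-eq}, we omit the argument $x+z$ of $f$, $a_0$, and $u^+$. Put
$$
\eta=x\cdot\xi-ct,\qquad \LL w=w_t-\K w+w-a_0w,\qquad g(u)=a_0-f(u).
$$
Then \eqref{shifted-eq} reads $\LL u=-ug(u)$. By (H1),
\begin{equation}
\label{g-eq}
g(0)=0,\qquad g(u)-g(v)\ge\kappa(u-v)\quad\text{for }u\ge v\ge0,
\end{equation}
and there is $\ell>0$ with $g(u)\le\ell u$ for $0\le u\le\|u^+\|$.

\subsection{Maximum principle and barriers}

The next proposition is standard.

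\begin{proposition}
\label{max-prop}
Let $w$ be bounded above on $[0,T]\times\RR^N$, $C^1$ in $t$, and locally integrable in $x$. Suppose that $w(0,\cdot)\le0$ and that, for some $C\ge0$, $\LL w\le Cw$ wherever $w>0$. Then $w\le0$.
\end{proposition}

\begin{proof}
Let $B=1+C+\|a_0\|$, and let $S$ be the supremum of $\max\{w,0\}$ over $t\le 1/(2B)$ and all $x$. In this time interval, $w_t\le BS$ wherever $w>0$. If $w(t,x)>0$, integration from the last earlier zero of $w(\cdot,x)$ gives $w(t,x)\le S/2$. Hence $S=0$. Now repeat the argument on the following time intervals.
\end{proof}

Let $0\le u_0\le M$ with $f(\cdot,M)<0$. Taking $w=-u$ and $w=u-M$ shows that $u(t,x;u_0,z)$ stays in $[0,M]$, and so exists for all $t\ge0$. Below, a {\it solution} is such a bounded nonnegative solution of \eqref{shifted-eq}.

Next put $E=e^{-\mu\eta}\phi(x+z)$ and $E_*=e^{-\mu^*\eta}\phi_{\mu^*}(x+z)$. By (H3), $\LL E=0$ and $\LL E_*=\mu^*(c-c^*(\xi))E_*$. Choose $\alpha\in(0,1)$ such that $\nu:=\mu+\alpha(\mu^*-\mu)\le2\mu$. For $d>0$, let
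$$
F=d\,E^{1-\alpha}E_*^{\alpha}=e^{-\nu\eta}\psi(x+z),\qquad \psi=d\,\phi^{1-\alpha}\phi_{\mu^*}^\alpha .
$$
The arithmetic-geometric mean inequality gives $\K F/F\le(1-\alpha)\K E/E+\alpha\K E_*/E_*$. Therefore
\begin{equation}
\label{F-eq1}
\LL F\ge\gamma F,\qquad \gamma:=\alpha\mu^*(c-c^*(\xi))>0.
\end{equation}
Since $\mu<\nu\le2\mu$, we can fix $d$ so large that
\begin{equation}
\label{F-eq2}
E-u^+\le F,\qquad \ell\,(\min\{E,u^+\})^2\le\gamma F.
\end{equation}
Note that $E-F$ is bounded above, and that $F/E\to0$ uniformly as $\eta\to\infty$.

\subsection{The ratio estimate}

\begin{proposition}
\label{ratio-prop}
Let $u$ and $v$ be solutions with $u\le qv+AF$ at $t=0$, where $q\ge1$ and $A\ge0$.
\begin{itemize}
\item[(1)] For all $t\ge0$, $u\le qv+Ae^{-\gamma t}F$.
\item[(2)] Suppose also that $A\ge1$, that $u\le Av$ at $t=0$, and that $\max\{u,v\}\ge\min\{\sigma,F\}$ for all $t\ge0$, where $\sigma>0$. Then, with $\omega=\min\{\gamma,\kappa\sigma\}$,
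$$
u\le(q+A^2e^{-\omega t})\,v\quad\forall\, t\ge0.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta(t)\ge1$ be $C^1$. At any point where $u>\theta v$, we have $\theta(u-v)\ge(\theta-1)u$, so \eqref{g-eq} gives
\begin{equation}
\label{key-eq}
\begin{aligned}
\LL(u-\theta v)&=-ug(u)+\theta vg(v)-\theta'v\\
&\le-\theta v\big(g(u)-g(v)\big)-\theta'v\ \le\ -v\big[\kappa(\theta-1)u+\theta'\big].
\end{aligned}
\end{equation}

(1) Let $w=u-qv-Ae^{-\gamma t}F$. By \eqref{key-eq} with $\theta\equiv q$ and by \eqref{F-eq1}, $\LL w\le0$ wherever $w>0$. Proposition \ref{max-prop} gives $w\le0$.

(2) By (1) with $(A,0)$ in place of $(q,A)$, $u\le Av$ for all $t\ge0$. Let $\theta=q+A^2e^{-\omega t}$ and $w=u-\theta v$, so that $w(0,\cdot)\le0$. Consider a point where $w>0$. There, by (1),
$$
A^2e^{-\omega t}v<u-qv\le Ae^{-\gamma t}F,\qquad\text{and hence}\qquad u\le Av<F.
$$
Since also $u=\max\{u,v\}\ge\min\{\sigma,F\}$ at this point, we get $u\ge\sigma$. The bracket in \eqref{key-eq} is therefore at least $(\kappa\sigma-\omega)A^2e^{-\omega t}\ge0$. Thus $\LL w\le0$ wherever $w>0$, and Proposition \ref{max-prop} gives $w\le0$.
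\end{proof}

Part (1) with $q=1$ and $A=0$ is the usual comparison principle. The proof uses only that $F$ is positive and satisfies \eqref{F-eq1}, so the proposition may be started at any initial time.

\section{Existence of Traveling Waves and Proof of Theorem \ref{existence-thm}}

In this section we obtain the wave as the uniform limit, in the moving frame, of the solution that starts from $\min\{E,u^+\}$.

Let $Y$ be the Banach space of continuous functions $\Psi(s,z)$ on $[-\infty,\infty]\times\RR^N$ that are periodic in $z$, with the maximum norm. Its elements approach their values at $s=\pm\infty$ uniformly in $z$. Define $G:Y\to Y$ by
$$
G(\Psi)(s,z)=\int_{\RR^N}k(y)\Psi(s+y\cdot\xi,z+y)\,dy-\Psi(s,z)+\Psi(s,z)f(z,\Psi(s,z)).
$$
This map is Lipschitz on bounded sets and commutes with translations in $s$. If $W_t=G(W)$, then
\begin{equation}
\label{slice-eq}
(t,x)\mapsto W(t,x\cdot\xi+r,x+z)\quad\text{solves \eqref{shifted-eq} for each }r\in[-\infty,\infty].
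\end{equation}

Let $W$ solve $W_t=G(W)$ in $Y$ with $W(0,s,z)=\min\{e^{-\mu s}\phi(z),u^+(z)\}$. By \eqref{slice-eq} and the comparison principle, $0\le W\le u^+$, so $W$ exists for all $t\ge0$. For the same reason, $W$ is nonincreasing in $s$ and $W(t,-\infty,\cdot)=u^+$. For $\tau\ge0$, put
$$
\Psi^\tau(s,z)=W(\tau,s+c\tau,z),\qquad
u^\tau(t,x;z)=\Psi^{t+\tau}(\eta,x+z)=W(t+\tau,x\cdot\xi+c\tau,x+z).
$$
Each $u^\tau$ is a solution, by \eqref{slice-eq}.

\begin{lemma}
\label{bounds-lm}
There is $\sigma>0$ such that, for all $\tau,t\ge0$,
$$
E-F\le u^\tau\le\min\{E,u^+\}\qquad\text{and}\qquad u^\tau\ge\min\{\sigma,F\}.
$$
\end{lemma}

\begin{proof}
These inequalities compare $\Psi^{t+\tau}$ with fixed functions of $(\eta,x+z)$, so it suffices to consider $u=u^0$. We know that $u\le u^+$. Since $\LL(u-E)=-ug(u)\le0$, Proposition \ref{max-prop} gives $u\le E$. By \eqref{F-eq1} and \eqref{F-eq2}, $E-F-u\le0$ at $t=0$ and
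$$
\LL(E-F-u)\le-\gamma F+\ell u^2\le0 .
$$
Hence $u\ge E-F$, again by Proposition \ref{max-prop}. Choose $R$ such that $E\ge2F$ for $\eta\ge R$. Then $u\ge F$ for $\eta\ge R$. For $\eta\le R$, monotonicity in $s$ gives $u\ge\Psi^t(R,x+z)\ge e^{-\nu R}\min\psi=:\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence-thm}]
(1) Let $\tau,\tau'\ge0$ and $A=\max\{2,\|u^+\|/\sigma\}$. By Lemma \ref{bounds-lm}, $u^\tau\le u^{\tau'}+F$ and $u^\tau\le u^+$. At each point, $u^{\tau'}\ge F$ or $u^{\tau'}\ge\sigma$, and in either case $u^\tau\le Au^{\tau'}$. Proposition \ref{ratio-prop}(2) with $q=1$ now yields $u^\tau\le(1+A^2e^{-\omega t})u^{\tau'}$. Since $\tau$ and $\tau'$ may be exchanged,
$$
\|\Psi^{t+\tau}-\Psi^{t+\tau'}\|_Y\le A^2\|u^+\|\,e^{-\omega t}\quad\forall\,t,\tau,\tau'\ge0.
$$
Thus $\Psi^\tau$ converges in $Y$ as $\tau\to\infty$. The limit $\Psi$ is nonincreasing in $s$, and $\Psi(-\infty,\cdot)=u^+$. Put
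\begin{equation}
\label{Phi-eq}
\Phi(x,z)=\Psi(x\cdot\xi,x+z),\qquad\text{so that}\qquad U(t,x;z)=\Psi(\eta,x+z).
\end{equation}

The functions $W(t+\tau,s+c\tau,z)=\Psi^{t+\tau}(s-ct,z)$ solve $W_t=G(W)$ for $t\ge-\tau$. They converge in $Y$ to $\Psi(s-ct,z)$, locally uniformly in $t\in\RR$. Passing to the limit in the integrated equation, we see that $\Psi(s-ct,z)$ solves $W_t=G(W)$ for all $t\in\RR$. By \eqref{slice-eq}, this gives \eqref{def-eq1}. Property \eqref{def-eq3} is clear from \eqref{Phi-eq}. Letting $\tau\to\infty$ in Lemma \ref{bounds-lm}, we obtain
\begin{equation}
\label{U-bounds}
E-F\le U\le\min\{E,u^+\},\qquad U\ge\min\{\sigma,F\}.
\end{equation}
Hence $U/E\to1$ uniformly as $\eta\to\infty$. Together with $\Psi(-\infty,\cdot)=u^+$, this proves \eqref{def-eq2} and completes (1).

(2) We have $U_t=G(\Psi)(\eta,x+z)$, and $G(\Psi)\in Y$ vanishes at $s=-\infty$ because $u^+$ is stationary. This gives the first limit. From $\LL(U-E)=-Ug(U)$, \eqref{U-bounds}, and \eqref{F-eq2},
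$$
|U_t-\mu cE|\le\K F+(1+\|a_0\|+\gamma)F .
$$
Since $\K F/F$ is bounded and $F/E\to0$ as $\eta\to\infty$, the second limit follows.

If $c=0$, then $U_t\equiv0$. Let $c\ne0$ and $V=cU_t$. Then $V$ is continuous, $V\ge0$ because $\Psi$ is nonincreasing in $s$, and
$$
V_t=\K V+\big(f(U)+Uf_u(U)-1\big)V\quad\forall\, t\in\RR .
$$
A zero of $V$ is a minimum in $t$, so $V_t=0$ and hence $\K V=0$ there. The zero set of $V(t,\cdot\,;z)$ is therefore open as well as closed. It is not all of $\RR^N$, since $V/E\to\mu c^2$ as $\eta\to\infty$. So it is empty, that is, $cU_t>0$.
\end{proof}

\section{Uniqueness and Continuity of Traveling Waves and Proof of Theorem \ref{uniqueness-thm}}

In this section we compare $U$ with other solutions. The following lemma serves for both uniqueness and stability.

\begin{lemma}
\label{convergence-lm}
Let $Z\subset\RR^N$, and let $u_0(x,z)\ge0$ be bounded on $\RR^N\times Z$ and measurable in $x$. Suppose that, uniformly in $z\in Z$,
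$$
\lim_{x\cdot\xi\to\infty}\frac{u_0(x,z)}{\Phi(x,z)}=1\qquad\text{and}\qquad\liminf_{x\cdot\xi\to-\infty}u_0(x,z)>0.
$$
Then $u=u(t,x;u_0(\cdot,z),z)$ satisfies $u/U\to1$ as $t\to\infty$, uniformly on $\RR^N\times Z$.
\end{lemma}

\begin{proof}
All bounds below are uniform in $z\in Z$. Fix $q>1$. For large $x\cdot\xi$, we have $u_0\le q\Phi$ and $\Phi\le qu_0$. On the remaining half-space, $u_0$ and $\Phi$ are bounded and $F|_{t=0}$ has a positive infimum. Hence, for some $A\ge1$,
\begin{equation}
\label{tail-eq}
u\le qU+AF\qquad\text{and}\qquad U\le qu+AF
\end{equation}
at $t=0$. By Proposition \ref{ratio-prop}(1), \eqref{tail-eq} holds for all $t\ge0$.

Because $u_0$ may have zeros, we wait until $t=1$. For some constant $C$ we have $(e^{Ct}u)_t\ge\K(e^{Ct}u)\ge0$, so by induction $e^{Ct}u\ge t^n\K^nu_0/n!$ for every $n$. If a function $h\ge0$ has a positive infimum on $\{x\cdot\xi\le r\}$, then $\K h$ has one on $\{x\cdot\xi\le r+\delta_0/2\}$, since $\int_{y\cdot\xi\le-\delta_0/2}k(y)\,dy>0$. So at $t=1$, $u$ has a positive infimum on every half-space $\{x\cdot\xi\le r\}$. By \eqref{U-bounds}, so has $U$. Thus $u/U$ and $U/u$ are bounded on these half-spaces at $t=1$. They are also bounded for large $x\cdot\xi$, by \eqref{tail-eq} and because $F/U\to0$. After enlarging $A$, we therefore have $u\le AU$ and $U\le Au$ at $t=1$.

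In view of \eqref{U-bounds}, Proposition \ref{ratio-prop}(2) applies from time $1$ to both pairs $(u,U)$ and $(U,u)$. It gives
\begin{equation}
\label{rate-eq}
\max\Big\{\frac uU,\frac Uu\Big\}\le q+A^2e^{-\omega(t-1)}\quad\forall\, t\ge1.
\end{equation}
Let $t\to\infty$ and then $q\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness-thm}]
(1) By \eqref{def-eq2}, Lemma \ref{convergence-lm} applies with $Z=\RR^N$ and $u_0=\Phi_1$. By \eqref{def-eq1},
$$
\sup_{x,z}\Big|\frac{\Phi_1(x,z)}{\Phi(x,z)}-1\Big|=\sup_{x,z}\Big|\frac{u(t,x;\Phi_1(\cdot,z),z)}{U(t,x;z)}-1\Big|
$$
for every $t$. The right-hand side tends to $0$ as $t\to\infty$, so $\Phi_1\equiv\Phi$. In particular, \eqref{Phi-eq} is the only function with the properties in Theorem \ref{existence-thm}(1).

(2) This follows from \eqref{Phi-eq}, since $\Psi\in Y$.
\end{proof}

\section{Stability of Traveling Waves and Proof of Theorem \ref{stability-thm}}

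In this section we apply Lemma \ref{convergence-lm} to a single initial value.

\begin{proof}[Proof of Theorem \ref{stability-thm}]
The convergence is Lemma \ref{convergence-lm} with $Z=\{0\}$. Under the additional hypothesis, choose $\alpha$ in Section 3 so small that also $\nu\le\mu+\beta$. This does not change $U$, because $\Psi^\tau$ does not depend on $F$. Then $|u_0-U|\le AF$ at $t=0$ for some $A$. So \eqref{tail-eq}, and with it \eqref{rate-eq}, holds with $q=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChGu} X. Chen and J.-S. Guo, Existence and asymptotic stability of traveling waves of discrete quasilinear monostable equations, {\it J. Differential Equations} {\bf 184} (2002), 549--569.

\bibitem{CoDaMa} J. Coville, J. D\'avila, and S. Mart\'inez, Pulsating fronts for nonlocal dispersion and KPP nonlinearity, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 30} (2013), 179--223.

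\bibitem{Fisher} R. A. Fisher, The wave of advance of advantageous genes, {\it Ann. Eugenics} {\bf 7} (1937), 355--369.

\bibitem{HaRo} F. Hamel and L. Roques, Uniqueness and stability properties of monostable pulsating fronts, {\it J. Eur. Math. Soc.} {\bf 13} (2011), 345--390.

\bibitem{HuMeWa} R. Huang, M. Mei, and Y. Wang, Planar traveling waves for nonlocal dispersion equation with monostable nonlinearity, {\it Discrete Contin. Dyn. Syst.} {\bf 32} (2012), 3621--3649.

\bibitem{KPP} A. Kolmogorov, I. Petrovsky, and N. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, {\it Bull. Univ. \'Etat Moscou, S\'er. A} {\bf 1} (1937), 1--25.

\bibitem{MeOuZh} M. Mei, C. Ou, and X.-Q. Zhao, Exponential and algebraical stability of traveling wavefronts in periodic spatial-temporal environments, arXiv:1103.3536.

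\bibitem{RaShZh} N. Rawal, W. Shen, and A. Zhang, Spreading speeds and traveling waves of nonlocal monostable equations in time and space periodic habitats, {\it Discrete Contin. Dyn. Syst.} {\bf 35} (2015), 1609--1640.

\bibitem{She} W. Shen, Stability of transition waves and positive entire solutions of Fisher-KPP equations with time and space dependence, {\it Nonlinearity} {\bf 30} (2017), 3466--3491.

\bibitem{ShZh0} W. Shen and A. Zhang, Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats, {\it J. Differential Equations} {\bf 249} (2010), 747--795.

\bibitem{ShZh1} W. Shen and A. Zhang, Stationary solutions and spreading speeds of nonlocal monostable equations in space periodic habitats, {\it Proc. Amer. Math. Soc.} {\bf 140} (2012), 1681--1696.

\bibitem{ShZh2} W. Shen and A. Zhang, Traveling wave solutions of spatially periodic nonlocal monostable equations, arXiv:1202.2452 (2012).

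\bibitem{Tho} A. C. Thompson, On certain contraction mappings in a partially ordered vector space, {\it Proc. Amer. Math. Soc.} {\bf 14} (1963), 438--443.

\end{thebibliography}

\end{document}
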